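# Random curves on surfaces from minors of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel and Kenyon showed that the cycles of a random cycle-rooted spanning forest, weighted by the curvature they enclose, have a universal scaling limit on a Riemannian surface. We give a short and elementary proof. Following an idea of Cai, we identify the limit by testing it against products of Green functions; here the outcome of the test is computed by a ratio of two Laplacian determinants. The proof uses no SLE, no representation theory and no stochastic parallel transport. It also shows that the limit of the one-loop model does not shrink to a point, as Kassel and Kenyon conjectured.

## 1. Introduction

Lattice models in two dimensions give rise to random curves, whose law at large scales is expected to forget the lattice. Kassel and Kenyon [KK17] established this for a model which lives on a curved surface and whose limit depends on the metric.

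A *cycle-rooted spanning forest* (CRSF) is a spanning subgraph with exactly one cycle in each component. For a graph drawn on an oriented Riemannian surface, weight each CRSF by the product of its conductances and by a factor $2-2\cos\theta$ for each cycle, where $e^{i\theta}$ is the Levi-Civita holonomy. Write $\mathbb P_{LC}$ for the law of the cycles. On a disc there is a second law $\mathbb P_{LC^0}$, with a single cycle weighted by the square of the curvature it encloses. We reprove the main result of [KK17], which is Theorem 20 there.

**Theorem** (see Theorem 13). *Along any sequence of graphs conformally approximating a compact surface, these laws converge weakly to laws on finite families of disjoint simple loops. The limits do not depend on the sequence.*

On a closed surface our hypotheses follow from those of [KK17]. On a surface with boundary we spell out two conditions near the boundary which are used tacitly there. Without the second one the statement is false (Section 3.1). In [KK17] the limit of $\mathbb P_{LC^0}$ was allowed to charge constant loops. We show that it does not, which is their Conjecture 21.

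The original proof obtains tightness from a sampling algorithm and from the convergence of loop-erased random walk to $\mathrm{SLE}_2$ [LSW04]. It identifies the limit by integrating over flat $\mathrm{SU}(2)$-connections, using a theorem of Fock and Goncharov [FG06]. Curvature is then reached through Brownian parallel transport and polyhedral approximation. Berestycki, Laslier and Ray [BLR24] gave a probabilistic proof for wired CRSFs with noncontractible cycles, building on the simply connected case, where the limit is $\mathrm{SLE}_2$ [YY11]. They do not treat curvature weights. A related measure on single loops is constructed in [BD16].

We work with one measure $\lambda$ on cycles and one function $I(K,S)$ of two sets, both ratios of principal minors of the Laplacian. The proof rests on three facts.

1. The weight $\lambda(\gamma)$ is proportional to the frequency with which $\gamma$ is erased from the random walk. This gives tightness.
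2. For every $K$, a weighted sum of $I(K,\cdot)$ over cycles which cross a fixed arc an odd number of times is a ratio of determinants. Its limit depends only on Brownian motion.
3. Averaging $I(K,S)$ over a suitable random $K$ produces any prescribed product of Green functions of the complement of $S$.

The last two facts determine enough moments to identify the limit of $\lambda$. Curvature enters only at the end, as a continuous weight on simple loops.

The third fact, and its use to determine the law of a random set, are due to Cai [Cai26], who calls this the Green function test; see also [CLS26, Xie26]. We include a direct inductive proof of the identity we need. The first fact belongs to the theory of cycle representations of Markov chains [Kal95]. Our planar arguments for harmonic functions are in the spirit of [YY11], and related results on random walk loop measures appear in [BLR24, Pan26]. We use no result of any of these papers, nor of [KK17].

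Section 2 contains the identities on a finite graph, and Section 3 draws the consequences of conformal approximation. The theorem is proved in Section 4. We end with some questions in Section 5.

## 2. Measures on CRSFs and minors of the Laplacian

Let $\mathcal G=(V,E)$ be a finite connected graph with conductances $c>0$ and Laplacian $\Delta$, and put $m(u)=\sum_v c(uv)$. For a path or a subgraph, $c(\cdot)$ is the product of the conductances of its edges. We identify paths and cycles with their vertex sets when convenient.

### 2.1 Cycle weights

For $S\subset V$ let $W(S)$ be the determinant of $\Delta$ restricted to $V\setminus S$. By the matrix-tree theorem this is the total weight of the spanning forests rooted on $S$. In particular $\kappa=W(\{x\})$ does not depend on $x$. For a nonempty family $\Gamma$ of disjoint cycles, set
$$\lambda(\Gamma)=c(\Gamma)W(\Gamma)/\kappa. \tag{1}$$
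The CRSFs whose cycles are $\Gamma$ have total weight $\kappa\lambda(\Gamma)$. So for a graph on a surface,
$$\mathbb P_{LC}(\Gamma)\propto\lambda(\Gamma)\prod_{\gamma\in\Gamma}(2-2\cos\theta_\gamma),\qquad \mathbb P_{LC^0}(\gamma)\propto\lambda(\gamma)\,\theta_\gamma^2. \tag{2}$$

We recall three classical facts.

*Loop-erasure* [LL10, Chapter 9]. Let $L\ne\emptyset$. Give a walk $\omega$ with no inner vertex in $L$ the weight $c(\omega)/\prod_{t:\,\omega_t\notin L}m(\omega_t)$. The walks whose loop-erasure is a given simple path $\xi$ have total weight
$$\nu_L(\xi)=c(\xi)W(L\cup\xi)/W(L). \tag{3}$$
The sum over all $\xi$ from $x$ to $y$ is:

- the Green function $G_L(x,y)$ if $x,y\notin L$;
- the hitting probability $H_L(x,y)$ if only $y$ lies in $L$;
- the excursion mass $\mathcal E_L(x,y)=m(x)\,\mathbb P_x(\text{the first return to }L\text{ is at }y)$ if $x\ne y$ both lie in $L$.

*Electrical networks* [LP16, Chapter 2]. The least energy $\sum_e c(e)\,df(e)^2$ of an extension of $f:L\to\mathbb R$ is
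$$\tfrac12\sum_{x,y\in L}\mathcal E_L(x,y)\,(f(x)-f(y))^2. \tag{4}$$
Write $\mathcal C(A,S)=1/\mathcal R(A,S)$ for the effective conductance between disjoint sets. A *passage* from $A$ to $S$ is a subpath from $A$ to $S$ with no other vertex in $A\cup S$. The random walk makes such passages with long-run frequency $\mathcal C(A,S)/m(V)$.

*Signs* [For93, Ken11]. Given signs $\sigma(e)=\pm1$, multiply the off-diagonal entries of $\Delta$ by them and call the resulting minors $W^\sigma$. Then
$$W^\sigma(K)=\sum_\Gamma 4^{|\Gamma|}c(\Gamma)W(K\cup\Gamma). \tag{5}$$
The sum is over possibly empty families of disjoint cycles which avoid $K$ and each have sign product $-1$.

### 2.2 The interaction of two sets

For disjoint nonempty sets put
$$I(A,S)=\frac{\kappa\,W(A\cup S)}{W(A)W(S)},$$
and put $I(A,S)=0$ if the sets meet. By (1),
$$\lambda(\{\gamma_1,\dots,\gamma_k\})=\prod_{j=1}^k\lambda(\gamma_j)\prod_{j=2}^kI(\gamma_1\cup\dots\cup\gamma_{j-1},\gamma_j). \tag{6}$$

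A *round trip* is the walk run until it has visited $S$ and then $A$. Let $Q(x,y)$ be the probability that the round trip from $x$ ends at $y$. Given $K\neq\emptyset$ and signs $\sigma$, let $Q_K^\sigma(x,y)$ be the mean of the product of the signs along the trip, on the event that it avoids $K$ and ends at $y$. We write $Q_K$ when $\sigma\equiv1$. Traces and determinants refer to the matrices indexed by $A$.

**Lemma 1.** *The eigenvalues of $Q$ and $Q_K$ lie in $[0,1]$. If $\det'$ denotes the product of the nonzero eigenvalues, then*
$$I(A,S)=\mathcal R(A,S)\,{\det}'(1-Q)\le\mathcal R(A,S), \tag{7}$$
$$\frac{W^\sigma(K)\,W^\sigma(K\cup A\cup S)}{W^\sigma(K\cup A)\,W^\sigma(K\cup S)}=\det(1-Q_K^\sigma). \tag{8}$$

*Proof.* Let $\begin{pmatrix}a&-b\\-b^T&a'\end{pmatrix}$ be the Schur complement of $\Delta$ on $A\cup S$. Then $\det a=W(S)/W(A\cup S)$ and $Q=a^{-1}b\,a'^{-1}b^T$. The matrix $s=a(1-Q)$ is the Schur complement on $A$. Both $s$ and $aQ$ are positive semidefinite, which locates the eigenvalues.

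Since $s$ is a Laplacian, all its cofactors are equal, with value $\kappa/W(A)$. Differentiating $\det(s+ta)=\det a\,\det(1+t-Q)$ at $t=0$ gives
$$\frac{\kappa}{W(A)}\,\mathbf 1^Ta\mathbf 1=\det a\;{\det}'(1-Q).$$
As $\mathbf 1^Ta\mathbf 1=\mathcal C(A,S)$, this is (7). Repeat the computation for the signed Laplacian restricted to $V\setminus K$. Then $\det(1-Q_K^\sigma)=\det s/\det a$, which is (8). ∎

### 2.3 Erased cycles

**Lemma 2.** *Let $A\subset M\subset V\setminus S$, with $A$ and $S$ nonempty. Let $N(\gamma)$ be the number of passages from $A$ to $S$ in one turn around $\gamma$. Then*
$$\sum_\gamma\lambda(\gamma)N(\gamma)\le\mathcal C(A,V\setminus M)+\mathcal C(M,S).$$

*Proof.* Run the walk from $x$ forever, erasing cycles as they close. An oriented cycle $\gamma$ is erased when the current path is a path $\eta$ from $x$ to $\gamma$ followed by all but the last edge of $\gamma$, and the walk takes that edge. By (3), the mean number of erasures of $\gamma$ in an excursion from $x$, multiplied by $m(x)$, is
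$$\sum_\eta \frac{c(\eta)c(\gamma)W(\eta\cup\gamma)}{\kappa}=\lambda(\gamma)\sum_{v\in\gamma}H_\gamma(x,v)=\lambda(\gamma).$$
So $\gamma$ is erased with frequency $\lambda(\gamma)/m(V)$.

Now take a long finite trajectory and delete these cycles one at a time. No deletion increases the number of passages between any two sets. If $\gamma$ is closed at a vertex outside $M$, its deletion removes at least $N(\gamma)$ passages from $A$ to $V\setminus M$. If it is closed at a vertex of $M$, its deletion removes at least $N(\gamma)$ passages from $M$ to $S$. Comparing frequencies gives the inequality. ∎

### 2.4 Products of Green functions

Fix $K_0\ne\emptyset$. For $K\supset K_0$, consider the function $F_K(S)=W(K\cup S)\mathbf 1_{K\cap S=\emptyset}$ of a set $S\subset V$. The next lemma is a form of Cai's identity for entangled loop-erased walks [Cai26].

**Lemma 3.** *For any vertices $x,y$, the function $S\mapsto F_K(S)\,G_{K_0\cup S}(x,y)$ is a linear combination, with nonnegative coefficients, of functions $F_{K'}$. Here $K'\supset K$, and each connected component of $K'$ either meets $K$ or contains both $x$ and $y$.*

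*Proof.* Write $g_S(x)=G_{K_0\cup S}(x,y)$. We may assume that $S$ avoids $K$, and we argue by downward induction on $|K|$.

Suppose $x\notin K$. Stopping the walk on $K\cup S$ gives
$$g_S(x)=G_{K\cup S}(x,y)+\sum_{v\in K}H_{K\cup S}(x,v)\,g_S(v).$$
By (3),
$$F_K(S)g_S(x)=\sum_{\xi:x\to y}c(\xi)F_{K\cup\xi}(S)+\sum_{v\in K}\sum_{\xi:x\to v}c(\xi)F_{K\cup\xi}(S)\,g_S(v).$$
The simple paths in the first sum avoid $K$, and those in the second meet it only at $v$. Since $K\cup\xi$ is larger than $K$, the induction hypothesis applies to the second sum.

Suppose $x\in K$. Stopping the walk when it leaves $K\setminus K_0$ gives $g_S(x)=a+\sum_v b(v)g_S(v)$. Here $v$ runs over the neighbours of $K$ outside $K$, and $a,b(v)\ge0$ do not depend on $S$. This reduces us to the first case, and it settles the case $K=V$. ∎

## 3. Graphs on surfaces

### 3.1 Conformal approximation

Let $\Sigma$ be a compact connected oriented Riemannian surface, possibly with smooth boundary. Let $\mathcal G_n$ be finite connected graphs with conductances, embedded in $\Sigma$ with geodesic edges whose lengths $\ell(e)$ tend uniformly to $0$. Boundary conditions are free. Write $X^n$ for the walk on $\mathcal G_n$, and $X$ for Brownian motion on $\Sigma$, reflected at the boundary.

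Section 4.1 of [KK17] gives two descriptions of conformal approximation and treats them as equivalent: convergence of the walk, and convergence of the transfer impedance. We use the following two properties.

**(A1)** Every $x\in\Sigma$ is a limit of vertices. Whenever $x_n\to x$, the walk from $x_n$ can be reparameterized and coupled with Brownian motion from $x$ so that $X^n\to X$ locally uniformly, almost surely. Each visit of $X$ to $\partial\Sigma$ is then a limit of visits of $X^n$ to vertices adjacent to $\partial\Sigma$. By this we mean vertices joined to $\partial\Sigma$ by an arc of length $o(1)$ which meets the graph nowhere else.

**(A2)** There is a constant $C$ with the following property. For each small $\varepsilon>0$, all large $n$ and every vertex $x$, the sum of $\ell(e)^2$ over the steps taken by the walk from $x$ until it leaves $B(x,\varepsilon)$ has mean at most $C\varepsilon^2$.

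Property (A1) is the first description. Its last clause says what convergence means at the boundary, and is needed in [KK17, Theorem 7], where those vertices are wired.

On a closed surface, (A2) follows from the second description. Summed along paths, as in [KK17], that description says the following. Away from two fixed points, the potential $h_n$ of a unit current between them converges uniformly to its continuous analogue $h$, and $dh_n(e)=dh(e)+o(\ell(e))$. The gradients of such functions $h$ span the tangent plane at any $z$, because $a\mapsto D_v G(a,z)$ is singular at $a=z$ for every direction $v$, where $G$ is the continuous Green function. So near $z$ two of these potentials satisfy $dh_n(e)^2+dh_n'(e)^2\ge\ell(e)^2/C$. Optional stopping for the martingales $h_n(X^n)$ and $h_n'(X^n)$, together with compactness, gives (A2).

At the boundary, some condition like (A2) has to be assumed. Suppose the curvature is nonzero at a boundary point. From a vertex tending to that point, hang a tiny triangle whose three sides are almost normal to $\partial\Sigma$, and give them enormous conductances. Both descriptions still hold: no current from afar enters the triangle, and the continuous Green function has zero normal derivative. Yet the triangle is a cycle of the random CRSF with probability tending to $1$. The diffusive estimates in the proof of [KK17, Theorem 7] exclude such graphs. Property (A2) holds, for instance, if the mesh is $O(1/n)$ and $\varepsilon$-balls are left in mean time $O(\varepsilon^2n^2)$.

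We assume (A1) from now on, and use (A2) only in Lemma 12. Constants $C$ do not depend on $n$, and estimates are meant for large $n$.

### 3.2 Harmonic functions

An *obstacle* is a finite union of compact connected subsets of $\Sigma$, none of them a single point. For vertex sets $A_n$ we write $A_n\to A$ if they converge to the obstacle $A$ in the Hausdorff metric, and every point of $A$ is a limit of starting points of paths in $A_n$ with diameters bounded below.

By (A1), every smooth curve is a uniform limit of paths of the graphs. Hence the vertices in a piecewise smoothly bounded closed region converge to that region, and we use the same letter for both. Likewise, any obstacle is the limit of the vertex sets of its $\varepsilon_n$-neighbourhoods if $\varepsilon_n\to0$ slowly.

**Lemma 4.** *Let $A_n\to A$ and let $O\subset\Sigma$ be open and connected.*

(i) *In the coupling of (A1), almost surely, the times at which $X$ is in $A$ are exactly the limits of times at which $X^n$ is in $A_n$.*

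(ii) *For compact $O'\subset O$, every nonnegative function $u$ harmonic on the vertices of $O$ satisfies $\max_{O'}u\le C\min_{O'}u$.*

(iii) *Let $u_n$ be uniformly bounded, zero on $A_n$ (which may be empty here) and harmonic at the other vertices of $O$. If $x_n,y_n\to z\in O$, then $u_n(x_n)-u_n(y_n)\to0$. If $z\in A$, then $u_n(x_n)\to0$.*

*Proof.* A limit of visits to $A_n$ is a visit to $A$. For the converse, consider a piece of Brownian path in a small open annulus centred at $z$. Call it a *circuit* around $z$ if every uniformly close curve contains a loop surrounding $z$, or, when $z\in\partial\Sigma$, if it joins the two boundary sides of the half-annulus. By (A1) and planarity, the corresponding piece of $X^n$ meets, for large $n$, every path of $\mathcal G_n$ that crosses the annulus.

By scale invariance and the zero-one law, Brownian motion immediately makes arbitrarily small circuits around its starting point. Apply this at the first visit to $A$ after each rational time. These visits are dense among all visits, which proves (i). The last claim of (iii) follows.

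By the maximum principle, if $u$ is harmonic on $O$, then each vertex $y\in O$ is joined to the complement of $O$ by a path on which $u\ge u(y)$. For starting points $y_n$ in a compact subset of $O$, such paths converge to an obstacle along a subsequence. By (i), the walk from $x_n$ hits the path before leaving $O$ with probability bounded below. This probability tends to $1$ if $x_n$ and $y_n$ have the same limit. Optional stopping gives (ii), and also (iii) for $z\notin A$. ∎

### 3.3 Conductances

Fix disjoint closed discs $D_1,D_2$ in the interior of $\Sigma$. Scale the conductances so that $\mathcal C(D_1,D_2)=1$; this does not change the laws (2). A *tour* is the walk run until it has visited $D_2$ and then $D_1$.

Apply Lemma 4(ii) on $D_2$ to the functions $H_{D_1}(\cdot,y)$. It shows that the law of the endpoint of a tour, from any starting point, is within a constant factor of the stationary law $\pi_n$ of these endpoints. For the same reason Brownian tours have a unique stationary law $\pi$, and then $\pi_n\to\pi$ by Lemma 4(i).

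Each tour started in $D_1$ contains one passage from $D_1$ to $D_2$. Comparing frequencies,
$$\mathcal C(A,S)=\mathbb E_{\pi_n}\big[\text{number of passages from $A$ to $S$ beginning during the first tour}\big]. \tag{9}$$
Let $p(A)$ be the probability that a tour started from $\pi_n$ meets $A$.

**Lemma 5.**

(i) *If $A_n\to A$ and $S_n\to S$ with $A_n\cap S_n=\emptyset$, then $\mathcal C(A_n,S_n)$ has a limit depending only on $A$ and $S$. The limit is finite if $A$ and $S$ are disjoint, and infinite otherwise.*

(ii) *For all disjoint vertex sets, $\mathcal R(A,S)\le C/p(A)+C/p(S)$. If $A$ contains a path of diameter at least $r$, then $1/p(A)\le C_r$.*

(iii) *If $A$ is at distance at least $r$ from $D\in\{D_1,D_2\}$, then $1/p(A)\le C_r\,\mathcal R(A,D)$.*

*Proof.* (i) Suppose $A$ and $S$ are disjoint. By Lemma 4(i), the count in (9) converges almost surely to its Brownian analogue. There is no ambiguity at the ends of the tour, because Brownian motion which is in $A$ at a stopping time returns to $A$ at once. By (A1) and compactness, there is a $k$ such that from any point the tour is completed within $k$ passages with probability at least $1/2$. So the count has uniformly geometric tails, and its mean converges.

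Suppose instead that $z\in A\cap S$. Every small circuit around $z$ forces the walk to visit both $A_n$ and $S_n$. Take a small conformal chart $\zeta$ centred at $z$, in which $\log|\zeta(X)|$ is a time-changed linear Brownian motion. During one visit to the chart, the mean number of its downcrossings of $[-j-1,-j]$ is the same for all large $j$. Each downcrossing is followed by a circuit at that scale with probability bounded below. So the mean number of circuits is infinite. The visit overlaps at most two tours, and Fatou's lemma in (9) gives $\mathcal C(A_n,S_n)\to\infty$.

(ii) From any position, one of the next two complete tours meets $A$ with probability at least $p(A)/C$, and likewise for $S$. So on average a passage occurs at least once every $C/p(A)+C/p(S)$ tours. The second claim follows from Lemma 4(i) by compactness.

(iii) For $S=D$, the count in (9) vanishes unless the tour meets $A$. Given that it does, the mean count is at most $C_r$, by the geometric tail for passages from $\{d(\cdot,D)\ge r\}$ to $D$. ∎

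### 3.4 Determinants

A *cut* is a smooth simple arc $\beta$ in the interior of $\Sigma$, together with two small disjoint closed discs around its ends. Let $K_0$ be the union of these discs. A loop avoiding $K_0$ is *odd* if its intersection number with $\beta$ is odd. Such loops have diameter bounded below. A family of loops is odd if all its members are. For a vertex set $K\supset K_0$ put
$$\Phi_n(K)=1+\sum_{\Gamma\text{ odd}}4^{|\Gamma|}\lambda_n(\Gamma)\,I_n(K,\Gamma). \tag{10}$$

**Lemma 6.** *There are functions $I$ and $\Phi$ of obstacles, defined by Brownian motion alone, with the following properties.*

(i) *If $A_n\to A$ and $S_n\to S$, then $I_n(A_n,S_n)\to I(A,S)$. The limit is $0$ if $A$ meets $S$.*

(ii) *If $K_0\subset K_n\to K$, then $\Phi_n(K_n)\to\Phi(K)$.*

(iii) *If $A$ is $K_0$, $D_1$ or $D_2$, and a vertex set $S$ is at distance at least $r$ from $A$, then $\mathcal R(A,S)\le C_r\,I_n(A,S)$.*

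*Proof.* Let $A_n,S_n$ have disjoint limits $A,S$. Let $T$ be one of $Q$, $Q_{K_n}$ or $Q_{K_n}^\sigma$. In the last case, $\sigma=-1$ on the edges crossing $\beta$ an odd number of times, and we assume $A\cap\beta=\emptyset$. (Move $\beta$ slightly if it contains a vertex.) We first show that $\det(1-tT)$ converges locally uniformly in $t\in\mathbb C$.

Cover $S$ by finitely many small balls away from $A$, choose a vertex $s_j$ in each, and put $\omega=\sum_jH_{A_n}(s_j,\cdot)$. By Lemma 4(ii), $|T^k(x,y)|\le C\omega(y)$ for all $x$ and all $k\ge1$. As a function of $x$ near $A$, $T^k(x,y)/\omega(y)$ vanishes on $K_n$ and is harmonic elsewhere, so Lemma 4(iii) applies to it uniformly in $y$.

Take a partition of unity $(\phi_j)$ with small supports. For each support which meets $A$ and misses $K$, choose a vertex $x_j$ converging to a point of that support in $A$. Then
$$\operatorname{Tr}T^k=\sum_j\sum_y\phi_j(y)T^k(y,y)=\sum_j(T^k\phi_j)(x_j)+o(1),$$
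where the last sum runs over the chosen indices, and the error vanishes as $n\to\infty$ and the partition is then refined. By Lemma 4(i), each $(T^k\phi_j)(x_j)$ converges to the corresponding Brownian expectation. So the traces converge.

The coefficient of $t^k$ in $\det(1-tT)$ is a polynomial in these traces. By Hadamard's inequality it is at most $C^kk^{k/2}/k!$ in absolute value. This proves the claimed convergence.

Since $\det'(1-Q)=-\frac{d}{dt}\det(1-tQ)\big|_{t=1}$, part (i) follows from (7) and Lemma 5.

For (ii), let $S$ be a thin closed tube around $\beta$. Let $A$ be a disjoint tube around a parallel arc joining the two discs. No odd cycle avoids $K_0\cup A$ or $K_0\cup S$. So by (5), $W^\sigma=W$ on $K_n\cup A$, on $K_n\cup S$ and on $K_n\cup A\cup S$. Now (5) and (8) give
$$\Phi_n(K_n)=\frac{W^\sigma(K_n)}{W(K_n)}=\frac{\det(1-Q^\sigma_{K_n})}{\det(1-Q_{K_n})}. \tag{11}$$
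The eigenvalues of $Q_{K_n}$ are nonnegative and have bounded sum. They are at most $1-1/C$, because the walk from any point of $A$ reaches $K_0$ before $S$ with probability at least $1/C$. So the denominator is bounded below, and (ii) follows.

In (iii), $\Sigma\setminus A$ is connected. By Lemma 4(ii), all rows of $Q$ are within a factor $C_r$ of one probability vector. So $\operatorname{Tr}Q\le C_r$, and all eigenvalues but one are at most $1-1/C_r$. Hence $\det'(1-Q)$ is bounded below, and (7) concludes. ∎

## 4. Scaling limits

We first show that the measures $\lambda_n$ have subsequential limits, carried by simple loops. We then show that the limit is unique. Finally we rule out microscopic loops and insert the curvature weights.

### 4.1 The space of multiloops

Loops are closed curves up to reparameterization and reversal, with the uniform distance. As in [KK17], $\Omega_k$ is the space of unordered families of $k$ disjoint simple loops, and $\Omega$ is the disjoint union of the $\Omega_k$ for $k\ge1$.

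We often use the following consequence of Skorokhod's representation. Suppose finite measures $\mu_n$ converge weakly to $\mu$, and uniformly bounded functions satisfy $F_n(x_n)\to F(x)$ whenever $x_n\to x$, for $\mu$-almost every $x$. Then $\int F_n\,d\mu_n\to\int F\,d\mu$.

### 4.2 Macroscopic loops and tightness

**Lemma 7.** *The $\lambda_n$-mass of the cycles of diameter at least $r$ is bounded by $C_r$. Every subsequence has a further subsequence along which $\lambda_n$ converges to a measure $\lambda$ on nonconstant loops, when tested against bounded continuous functions vanishing on all sufficiently small loops. Almost every loop under $\lambda$ has zero area and is not contained in $\partial\Sigma$.*

*Proof.* For small $s>0$, cover $\Sigma$ by finitely many balls $B(z,s)$. A *crossing at scale $s$* is a passage from one of these balls to the complement of the corresponding $B(z,3s)$. By Lemma 2 with $M=B(z,2s)$, and Lemma 5(i), the number of crossings has bounded $\lambda_n$-integral.

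A cycle of diameter at least $10s$ has at least one crossing, which bounds the mass. A cycle with $k$ crossings can be cut into $k+1$ arcs of diameter $O(s)$. Bounds on such numbers of arcs at all scales define relatively compact sets of curves [AB99], so we have tightness.

For any point $z$, apply Lemma 2 with $A=B(z,\rho)$, $M=B(z,\rho')$ and $S$ the complement of $B(z,r)$. Brownian motion misses $z$. So by (9), the limits of both conductances tend to $0$ when $\rho\to0$ and then $\rho'\to0$. Hence $\lambda$-almost no loop passes through $z$. The last claim follows, by Fubini's theorem and by taking $z$ in a countable dense subset of $\partial\Sigma$. ∎

**Lemma 8.** *Every such limit $\lambda$ is carried by simple loops.*

*Proof.* Fix a small $r>0$. Let $Y(\gamma)$ be the sum of $\mathcal E_\gamma(u,v)$ over the pairs of vertices which cut $\gamma$ into two arcs of diameter at least $r$. By (3),
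$$\sum_\gamma\lambda_n(\gamma)Y(\gamma)=\sum_{\gamma,\xi}\frac{c(\gamma)c(\xi)W(\gamma\cup\xi)}{\kappa},$$
where $\xi$ runs over the simple paths which join such a pair and otherwise avoid $\gamma$.

The summand depends only on the graph $\gamma\cup\xi$. Exchange $\xi$ with one of the two arcs. This map is at most two-to-one, and it yields a cycle $\gamma'$ and a path $\xi'$, both of diameter at least $r$. For fixed $\gamma'$, the sum of $\nu_{\gamma'}(\xi')$ is at most $m(V)$ times the frequency of excursions from $\gamma'$ of diameter at least $r$. Each such excursion contains a crossing at scale $r/10$, so this is at most a fixed finite sum of bounded conductances. With Lemma 7 we get $\sum_\gamma\lambda_n(\gamma)Y(\gamma)\le C_r$.

By Fatou's lemma, it remains to show that $Y(\gamma_n)\to\infty$ for all small $r$ when $\gamma_n$ converges to a nonconstant loop which is not simple. In that case there are vertices $u_n,v_n$, with a common limit $z$, which cut $\gamma_n$ into two arcs of diameter more than $10r$. Let $J$ be the maximal arc of $\gamma_n$ through $u_n$ inside $B(z,4r)$. It does not contain $v_n$.

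Let $\phi$ equal $1$ on $B(z,r)$, vanish outside $B(z,2r)$ and be harmonic in between. Its energy is bounded, by Lemma 5(i). Put $f=\phi\mathbf 1_J$ on $\gamma_n$. If two vertices are joined by an arc of diameter less than $r$, then either both lie in $J$ or $f$ vanishes at both. So by (4), $f$ has an extension of energy at most $C+Y(\gamma_n)$.

On the other hand, $f=1$ on the maximal arc through $u_n$ inside $B(z,r)$, and $f=0$ on the one through $v_n$. The conductance between these two arcs tends to infinity, by Lemma 5(i) applied along subsequences. ∎

Guided by (6), extend $\lambda$ to $\Omega_k$ by
$$\lambda(d\Gamma)=\frac1{k!}\prod_{j=2}^kI(\gamma_1\cup\dots\cup\gamma_{j-1},\gamma_j)\prod_{j=1}^k\lambda(d\gamma_j).$$
The density vanishes when two loops meet, so this is a measure on $\Omega$. For cycles of diameter at least $r$, each factor $I_n$ in (6) is at most $C_r$, by (7) and Lemma 5(ii). It converges by Lemma 6(i). Therefore, along the subsequence,
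$$\sum_\Gamma\lambda_n(\Gamma)F_n(\Gamma)\longrightarrow\int_\Omega F\,d\lambda \tag{12}$$
under the following conditions:

- $F_n$ vanishes unless all the loops have diameter at least some fixed $r$;
- $|F_n(\Gamma)|\le C^{|\Gamma|}$;
- $F_n(\Gamma_n)\to F(\Gamma)$ whenever $\Gamma_n\to\Gamma$, for almost every $\Gamma$.

Indeed, the terms with $k$ loops converge, and they are bounded by $C^k/k!$.

Applying (12) to (10) gives, for every cut and every obstacle $K\supset K_0$,
$$\int_{\Gamma\text{ odd}}4^{|\Gamma|}I(K,\Gamma)\,\lambda(d\Gamma)=\Phi(K)-1. \tag{13}$$

### 4.3 Uniqueness of the limit

**Theorem 9.** *The measure $\lambda$ depends neither on the subsequence nor on the sequence of graphs.*

*Proof.* Fix a cut. Take a point $x\notin K_0$ and a closed disc $D$ in the interior of $\Sigma$, disjoint from $K_0\cup\{x\}$. Let $h$ be the probability that Brownian motion reaches $D$ before $K_0$. For a multiloop $S$ put
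$$g_{x,D}(S)=h(x)-\mathbb E_x[h(X_\tau)],$$
where $\tau$ is the hitting time of $K_0\cup S$.

This function takes values in $[0,1]$. It is continuous in $S$, by the circuit argument of Lemma 4. It vanishes if $x\in S$. It is positive if $x$ and $D$ lie in a ball which misses $K_0\cup S$, since $h$ is superharmonic but not harmonic in that ball. So the functions $g_{x,D}$ separate the multiloops avoiding $K_0$.

Fix one sequence of graphs satisfying (A1). The discrete version of $g_{x,D}(S)$ converges to it by Lemma 4(i). It equals
$$\sum_{y\in D}G_{K_0\cup S}(x_n,y)\,\Delta h_n(y),\qquad\text{with }\Delta h_n(y)\ge0.$$
Let $g$ be a finite, possibly empty, product of functions $g_{x,D}$, and let $g_n$ be its discrete version. Applying Lemma 3 once for each factor gives $F_{K_0}g_n=\sum_Ka(K)F_K$ with $a\ge0$. With $\rho_n(K)=a(K)W(K)/W(K_0)$, this reads
$$I_n(K_0,S)\,g_n(S)=\sum_K\rho_n(K)\,I_n(K,S).$$
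Evaluating the previous identity at $S=\emptyset$ shows that $\rho_n$ has total mass $g_n(\emptyset)\le1$.

Each component of each $K$ meets $K_0$, or joins one of the points $x_n$ to its disc $D$. So any Hausdorff limit of such sets is an obstacle, and they converge to it in the sense of Section 3.2. Let $\rho$ be a subsequential limit of $\rho_n$ on the compact space of closed subsets of $\Sigma$. Approximate a given multiloop $S$ by vertex sets. The functions $I_n$ are then bounded, by (7) and Lemma 5(ii), and Lemma 6(i) gives
$$I(K_0,S)\,g(S)=\int I(K,S)\,\rho(dK)\qquad\text{for every }S\in\Omega.$$

Now let $\lambda$ be any subsequential limit, from any sequence of graphs. Integrating (13) against $\rho$ gives
$$\int_{\Gamma\text{ odd}}g(\Gamma)\,4^{|\Gamma|}I(K_0,\Gamma)\,\lambda(d\Gamma)=\int(\Phi(K)-1)\,\rho(dK).$$
The right side does not involve $\lambda$. The products $g$ span an algebra of bounded continuous functions which contains the constants and separates points. By the Stone–Weierstrass theorem they determine the finite tight measure $\mathbf 1_{\rm odd}\,4^{|\Gamma|}I(K_0,\Gamma)\lambda(d\Gamma)$. For a loop $\gamma$ avoiding $K_0$ we have $I(K_0,\gamma)>0$, by Lemmas 6(iii) and 5(i). So $\lambda$ is determined on the open set of odd simple loops.

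Finally, take a simple loop not contained in $\partial\Sigma$. By the Schoenflies theorem it has two sides near any of its points in the interior of $\Sigma$, so it is odd for some short cut. Countably many cuts therefore cover $\lambda$-almost every loop. ∎

**Lemma 10.** *Let $U$ be a thin open annulus around a smooth simple loop in the interior of $\Sigma$. The loops which go around $U$ have positive $\lambda$-measure.*

*Proof.* Take $K=\Sigma\setminus U$ and a cut crossing $U$ once, with $K_0\subset K$. By (13) it suffices to show that $\Phi(K)>1$. Since $|Q_K^\sigma|\le Q_K$ entrywise, (11) gives
$$\log\Phi_n(K)=\sum_{k\ge1}\frac1k\operatorname{Tr}\big(Q_K^k-(Q_K^\sigma)^k\big)\ge\operatorname{Tr}(Q_K-Q_K^\sigma).$$
The entry $(Q_K-Q_K^\sigma)(x,y)$ is twice the probability of a round trip in $U$ from $x$ to $y$ which crosses $\beta$ an odd number of times. It is harmonic in $x$ on $U\setminus S$, where $S$ is the tube around $\beta$.

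By Lemma 4(ii), the trace is therefore at least $1/C$ times the probability that such a trip, started near a fixed point of the core loop in the other tube, ends near that loop. This probability is bounded below, since Brownian motion can follow the core loop once around. ∎

### 4.4 Microscopic loops

To control the small cycles around a point, we apply Lemma 2 to a modified network. The following lemma holds on any finite graph.

**Lemma 11.** *Let $K\ne\emptyset$, $x\notin K$ and $\psi=\sqrt{G_K(x,\cdot)}$. Let $\hat\lambda$ denote the weights (1) for the network on $\{\psi>0\}$ with conductances $\hat c(uv)=c(uv)\psi(u)\psi(v)$. If a cycle $\gamma$ avoids $K$ and meets every path from $x$ to $K$, then $\lambda(\gamma)I(K,\gamma)\le\hat\lambda(\gamma)$.*

*Proof.* By Jensen's inequality, $\psi$ is superharmonic off $K$. So the matrix $(\psi(u)\Delta_{uv}\psi(v))$ on $\{\psi>0\}$ has nonnegative row sums. It is thus the restriction of the Laplacian of the network $\hat c$ enlarged by one vertex $\dagger$. We mark the quantities of this enlarged network with a $+$.

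The factors $\psi$ cancel in $\lambda(\gamma)I(K,\gamma)=c(\gamma)W(K\cup\gamma)/W(K)$. So by (7),
$$\lambda(\gamma)I(K,\gamma)=\lambda^+(\gamma)I^+(\dagger,\gamma)\le\lambda^+(\gamma)\,\mathcal R^+(\dagger,\gamma).$$
In any network $W(S\cup\{u\})/W(S)=\mathcal R(u,S)$, so $W(\gamma)/\kappa$ is a product of resistances. Rayleigh's monotonicity principle then gives $\lambda^+(\gamma)\le\hat\lambda(\gamma)$.

Let $\eta=H_\gamma(x,\cdot)$. This is a probability measure on $\gamma$, and $\sum_vG_K(u,v)\eta(v)=\psi(u)^2$ for $u\in\gamma$. Thomson's principle and the inequality $2ab\le a^2+b^2$ give
$$\mathcal R^+(\dagger,\gamma)\le\sum_{u,v}\eta(u)\eta(v)\frac{G_K(u,v)}{\psi(u)\psi(v)}\le\sum_{u,v}\eta(u)\eta(v)\frac{G_K(u,v)}{\psi(u)^2}=1.\qquad∎$$

A small cycle $\gamma$ bounds a small disc. Its area $a(\gamma)$ satisfies $|\theta_\gamma|\le Ca(\gamma)$ and $a(\gamma)\le C\operatorname{diam}(\gamma)^2$.

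**Lemma 12.** *Under (A1) and (A2), for small $\varepsilon$,*
$$\limsup_{n\to\infty}\sum_{\operatorname{diam}\gamma\le\varepsilon}\frac{\lambda_n(\gamma)\,a(\gamma)^2}{p(\gamma)}\le C\varepsilon^2\log(1/\varepsilon).$$

*Proof.* Each such cycle is at distance bounded below from $D_1$ or from $D_2$. We treat the two cases separately and call the disc $D$. By Lemmas 5(iii) and 6(iii), $1/p(\gamma)\le CI_n(D,\gamma)$. Write one factor $a(\gamma)$ as an integral over the points $z$ surrounded by $\gamma$. It then suffices to bound, uniformly in $z$ off the graph,
$$\sum_{\gamma\text{ surrounds }z}\lambda_n(\gamma)\,I_n(D,\gamma)\operatorname{diam}(\gamma)^2. \tag{14}$$
Let $x$ be a vertex of the face containing $z$. It lies on or inside every cycle in (14), so Lemma 11 applies with $K=D$.

For dyadic $r$, consider the cycles whose farthest vertex from $z$ is at distance in $(r,2r]$. Their diameter is of order $r$. So each makes a passage from $B(y,s)$ to the complement of $B(y,3s)$, where $s=r/C$ and $y$ is one of boundedly many points with $B(y,3s)$ inside the shell $\{r/2<d(z,\cdot)<3r\}$.

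Apply Lemma 2 to the network $\hat c$, and bound the two conductances by the energies of $(1/s)$-Lipschitz test functions. The total $\hat\lambda$-weight of these cycles is then at most $Cr^{-2}\sum\hat c(e)\ell(e)^2$, summed over the edges with an endpoint in the shell. The shells have bounded overlap. So (14) is at most $C\sum\hat c(e)\ell(e)^2$, summed over the edges in $B(x,C\varepsilon)$.

Now $2\hat c(uv)\le c(uv)\big(G_D(x,u)+G_D(x,v)\big)$, and the right side is the mean number of traversals of $uv$ by the walk from $x$ before it reaches $D$. Split the steps in $B(x,C\varepsilon)$ into visits, each lasting until the walk leaves the ball of twice the radius. By (A2), each visit contributes $O(\varepsilon^2)$ in mean to the sum of squared lengths. By (A1), each visit is the last one with probability at least $1/(C\log(1/\varepsilon))$, as for Brownian motion. ∎

### 4.5 Convergence (proof of the main statement)

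We assume that the Levi-Civita connection has nontrivial holonomy, since otherwise the laws (2) are undefined.

**Theorem 13.** *There is a probability measure $\mathbb P_{LC}$ on $\Omega$ and, if $\Sigma$ is a disc, a probability measure $\mathbb P_{LC^0}$ on $\Omega_1$, with the following property. For every sequence of graphs satisfying (A1) and (A2), $\mathbb P^n_{LC}\to\mathbb P_{LC}$ and $\mathbb P^n_{LC^0}\to\mathbb P_{LC^0}$ weakly. The limits are proportional to*
$$\prod_{\gamma\in\Gamma}(2-2\cos\theta_\gamma)\,\lambda(d\Gamma)\qquad\text{and}\qquad\theta_\gamma^2\,\lambda(d\gamma).$$

*Proof.* Write $w(\gamma)$ for $2-2\cos\theta_\gamma$ or for $\theta_\gamma^2$, and $w(\Gamma)$ for the product over the loops. In the second case we keep only families with one loop.

Let $\gamma$ be a simple loop of zero area, and take an annular neighbourhood of it in a slight extension of $\Sigma$. Any two cycles uniformly close to $\gamma$ go around this annulus. The regions they cut off from one end of it differ only near $\gamma$. By the Gauss–Bonnet theorem, their holonomy angles differ by at most the total absolute curvature of a small neighbourhood of $\gamma$. So $w(\gamma_n)$ has a limit $w(\gamma)$ whenever $\gamma_n\to\gamma$. By Lemmas 7 and 8, this holds for $\lambda$-almost every $\gamma$.

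Order the cycles of $\Gamma$ so that $p(\gamma_1)$ is largest. By (7) and Lemma 5(ii), the $j$-th factor $I_n$ in (6) is at most $\mathcal R(\gamma_1,\gamma_j)\le C/p(\gamma_j)$. Thus
$$\lambda_n(\Gamma)w(\Gamma)\le\prod_{\gamma\in\Gamma}q_n(\gamma),\qquad q_n(\gamma)=\frac{C\lambda_n(\gamma)w(\gamma)}{p(\gamma)}.$$
By Lemmas 5(ii), 7 and 12, the sum of $q_n$ over all cycles is bounded. So the families containing a cycle of diameter at most $\varepsilon$ have total weight at most
$$\Big(\sum_{\operatorname{diam}\gamma\le\varepsilon}q_n(\gamma)\Big)\exp\Big(\sum_\gamma q_n(\gamma)\Big)\le C\varepsilon^2\log(1/\varepsilon). \tag{15}$$

Let $F$ be bounded and continuous on $\Omega$. Multiply it by a continuous cutoff which equals $1$ when all loops have diameter at least $\varepsilon$, and $0$ when some loop has diameter at most $\varepsilon/2$. By Theorem 9, (12) applies to this product along the whole sequence. Letting $\varepsilon\to0$ and using (15), we find that $\int w\,d\lambda$ is finite and that
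$$\sum_\Gamma\lambda_n(\Gamma)w(\Gamma)F(\Gamma)\longrightarrow\int wF\,d\lambda.$$

It remains to check that $\int w\,d\lambda>0$. Some smooth simple loop in the interior has $w>0$. Take a small circle if the curvature is somewhere nonzero, and otherwise a suitable simple generator of the fundamental group. By the Gauss–Bonnet theorem, $w$ is bounded below on the loops going around a thin annulus about it. These loops have positive measure, by Lemma 10. Dividing by the total mass completes the proof. ∎

Property (A2) served only to obtain (15). Under (A1) alone, the same conclusion holds whenever the probability of a loop of diameter at most $\varepsilon$ tends to $0$ with $\varepsilon$, uniformly in large $n$. This condition is also necessary for convergence in $\Omega$.

## 5. Questions

1. The proof characterizes $\lambda$ by (13). Can its local $\mathrm{SLE}_2$ behaviour be read directly from this identity?
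2. Can the last clause of (A1) be dropped? We use it to make the walk hit every path that runs along the boundary.
3. Can Lemma 3 be made quantitative, so as to give a rate of convergence on regular lattices?
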